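\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}

\title[Rational points on 3-folds via non-uniruled quotients]
{Rational points on 3-folds with nef anti-canonical class via non-uniruled quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
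\subjclass[2020]{14E30, 14G05, 14G15, 14G17}
\keywords{Nef anti-canonical class, rational points, finite fields,
rationally chain connected fibrations}

\begin{document}

\begin{abstract}
Bernasconi and Filipazzi proved that a geometrically integral log canonical projective
3-fold pair with nef anti-log canonical class and negative Kodaira dimension over $\Fq$
has a rational point when the characteristic is greater than $5$ and $q>19$.
We give a short proof of this theorem, including its version for generalized pairs.
We show that iterating the maximal rationally chain connected fibration of a resolution
leads to a variety of Kodaira dimension zero, and we lift a rational point from there.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a finite field, negativity of the canonical class tends to force the existence of
rational points. Smooth Fano varieties always have one, by Esnault \cite{Esn03}, and so do
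forms of Abelian varieties, by Lang \cite{Lan55}. Varieties with nef anti-canonical class
include both families. Bernasconi and Filipazzi conjectured that a geometrically integral
smooth projective variety of this kind over $\Fq$ has a rational point once $q$ is large
in terms of the dimension. Their main result is the following case.

\begin{theorem}[Smooth case of Theorem \ref{thm:main}]\label{thm:smooth}
Let $q>19$ be a power of a prime $p>5$. Every geometrically integral smooth projective
3-fold $X$ over $\Fq$ with $-K_X$ nef and $\kappa(X)=-\infty$ has a rational point.
\end{theorem}

The purpose of this article is to give a simpler proof.

\subsection{Singular case}

We prove the theorem in the generality in which it appears in \cite{BF25}.

\begin{theorem}[{\cite[Theorem 1.3]{BF25}}]\label{thm:main}
Let $q>19$ be a power of a prime $p>5$. Consider a geometrically integral projective
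3-fold $X$ over $\Fq$ whose resolutions have Kodaira dimension $-\infty$.
If there is a log canonical pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef,
then $X(\Fq)\neq\emptyset$.
\end{theorem}

The extension to generalized pairs in \cite[\S 5]{BF25} needs no extra work; see
Theorem \ref{thm:general}. The separate results of \cite{BF25} on $K$-trivial 3-folds and
on the Albanese morphism are not treated here.

The only earlier proof we know is that of \cite{BF25}. It finds a point on a singular Mori
fiber space, by a different method for each dimension of the base, and then transports the
point back to $X$. We do all the arithmetic on smooth varieties instead. Starting from a
resolution of $X$, take maximal rationally chain connected fibrations until the base $Z$ is
no longer uniruled. Rational points lift along this tower by the relative form of Esnault's
theorem due to Fakhruddin and Rajan \cite{FR05}. This step makes no use of the hypothesis
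on $-(K_X+\Delta)$. The substance of the proof is the following geometric statement.

\begin{theorem}[Special case of Theorem \ref{thm:image}]\label{thm:intro-image}
Over an algebraically closed field $k$ of characteristic $p>5$, let $(X,\Delta)$ be a log
canonical projective 3-fold pair with $-(K_X+\Delta)$ nef and $\kappa(X)=-\infty$.
Let $X\dashrightarrow Z$ be a dominant map to a non-uniruled smooth projective variety,
with $k(Z)$ algebraically closed in $k(X)$. Then $\dim Z\leq 2$ and $\kappa(Z)=0$.
\end{theorem}

There are two things to exclude: (a) curves of genus at least $2$, and (b) non-uniruled
surfaces of positive Kodaira dimension. For (a), we compare slopes of vector bundles along
the trace of Frobenius (\S\ref{sec:curves}). The argument only involves the generic fiber,
which is regular, so the singularities of the geometric fibers play no role.
For (b), we restrict a conic bundle to a general curve in its base and compute two
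intersection numbers (\S\ref{sec:conic}). Because the base is not uniruled, no inseparable
cover appears.

Like \cite{BF25}, we use resolution of singularities, the Minimal Model Program (MMP),
non-vanishing, and the classification of surfaces. We only run the MMP on terminal 3-folds
without boundary. We do not need the following ingredients of \cite{BF25}:
Koll\'ar components and the vanishing theorems behind them, rational points on singular Fano
3-folds, the singularities of del Pezzo fibrations, semi-positivity theorems, the canonical
bundle formula, the connectedness principle, and special models of non-klt pairs.
In particular, the klt and non-klt cases are treated together.
The main additional inputs are the maximal rationally chain connected fibration,
\cite{FR05}, and two standard facts on strongly semistable bundles on curves.

Several ideas are borrowed. In characteristic $0$, Theorem \ref{thm:intro-image} is due to
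Q.~Zhang \cite{Zha05}. The use of generalized pairs to follow the hypothesis through the
MMP, and the point count on surfaces, are as in \cite{BF25}. For strongly $F$-regular pairs
of index prime to $p$, (a) follows from the theorem of Ejiri and Patakfalvi on the Albanese
morphism \cite{EP23}, which Fan and Zhang have refined under the same hypotheses
\cite{FZ26}. Our proof of (a) does not use these results, but it shares a mechanism with
\cite{EP23}: one gains only a fraction $p^{-a}$ of the canonical class of the base, and this
is enough. Combining the trace with Castelnuovo--Mumford regularity and multiplication of
sections is an established technique \cite{Kee08,Sch14,Pat14,Eji23}, and maps of the shape
\eqref{eq:self} appear over Abelian varieties in \cite[\S 3]{FZ26}. In (b), adjunction to a
horizontal component of the boundary is an idea from Witaszek's canonical bundle formula
\cite{Wit21}.

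\section{Preliminaries}

\subsection{Notation}

\begin{enumerate}
\item The ground field $k$ is perfect of characteristic $p>0$. Varieties are integral.
Absolute Frobenius is denoted by $F$.
\item We follow \cite{Kol13} for singularities of pairs. Boundaries have rational
coefficients. Canonical divisors on birational varieties are defined by the same rational
top form.
\item The Kodaira dimension $\kappa(X)$ is that of a smooth projective model.
\item Uniruledness is meant geometrically, and inseparable parametrizations are allowed.
A point is not uniruled and has $\kappa=0$. A generically finite image of a uniruled variety
is uniruled. A non-uniruled surface has $\kappa\geq 0$ \cite{Mum69}. Over an uncountable
algebraically closed field, a projective variety is uniruled if and only if a very general
point lies on a rational curve \cite[IV.1.3]{Kol96}.
\item For a vector bundle on a curve, $\mu$ is the slope and $\mu_{\min}$ is the least slope
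of a non-zero quotient bundle. A bundle is \emph{strongly semistable} if all its Frobenius
pull-backs are semistable.
\end{enumerate}

\subsection{Birational geometry of 3-folds}

Projective varieties of dimension at most $3$ over $k$ have projective log resolutions. They
also have projective resolutions that are isomorphisms over the smooth locus \cite{CP08}.
We use the negativity lemma in the following form: if $\pi$ is a projective birational
morphism of normal varieties, $D$ is $\pi$-nef and $\pi_*D\leq 0$, then $D\leq 0$.

For $k$ algebraically closed, we also use the following results.
\begin{enumerate}
\item[(F1)] \emph{The MMP} (\cite{HX15,Bir16} and \cite[Theorems 1.1, 1.3, 1.6]{BW17}).
Let $p>5$, and let $Y\to T$ be a contraction from a $\Q$-factorial terminal projective
3-fold. There is a $K_Y$-MMP over $T$ ending with a minimal model or a Mori fiber space over
$T$. Each contracted extremal ray is spanned by a rational curve. All the 3-folds that occur
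are $\Q$-factorial and terminal, so they have isolated singularities
\cite[Theorem 2.29]{Kol13}.
\item[(F2)] \emph{Non-vanishing} \cite{XZ19}. If $p>5$ and $Y$ is a $\Q$-factorial terminal
projective 3-fold with $K_Y$ nef, then $\kappa(Y)\geq 0$.
\item[(F3)] \emph{Bend and break} \cite[II.5.8]{Kol96}. Let $\gamma$ be a projective curve
in the smooth locus of a projective variety $Y$, and let $N$ be a nef divisor. If
$K_Y\cdot\gamma<0$ and $N\cdot\gamma=0$, then each point of $\gamma$ lies on a rational curve
$\ell$ with $N\cdot\ell=0$.
\item[(F4)] \emph{Abhyankar's lemma} \cite[VI.1.2]{Kol96}. An exceptional prime divisor over
a smooth variety is ruled.
\end{enumerate}

\subsection{3-folds of generalized log Calabi--Yau type}

\begin{definition}\label{def:cy}
A normal projective 3-fold $X$ is of \emph{generalized log Calabi--Yau type} if there are a
projective resolution $\pi\colon W\to X$ and a $\Q$-divisor $B$ on $W$ such that
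\begin{enumerate}
\item $B$ has simple normal crossing support and coefficients at most $1$;
\item $\pi_*B\geq 0$; and
\item $M:=-(K_W+B)$ is nef.
\end{enumerate}
We call $(W,B)$ a \emph{witness} for $X$.
\end{definition}

The crepant pull-back of a witness to a higher log resolution is again a witness.

\begin{example}\label{ex:lc}
If $(X,\Delta)$ is log canonical and $-(K_X+\Delta)$ is nef, a log resolution with
$K_W+B=\pi^*(K_X+\Delta)$ is a witness. Similarly, a generalized log Calabi--Yau pair
$(X,\Delta,\mathbf M)$ in the sense of \cite{BF25} gives a witness on any log resolution
where $\mathbf M$ descends, since $-(K_W+B)\sim_\Q\mathbf M_W$ there.
\end{example}

The next proposition is our only use of the MMP.

\begin{proposition}\label{prop:model}
Let $k$ be uncountable and algebraically closed, with $p>5$. Let $X$ be a 3-fold of
generalized log Calabi--Yau type with $\kappa(X)=-\infty$. Then $X$ is birational to a
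$\Q$-factorial terminal 3-fold $Y$ of generalized log Calabi--Yau type, with a Mori fiber
space structure $\varphi\colon Y\to S$, such that
\begin{enumerate}
\item[(a)] every rational map from $Y$ to a smooth projective curve of positive genus is a
morphism;
\item[(b)] a general point of $Y$ lies on a rational curve contracted by $\varphi$; and
\item[(c)] every exceptional prime divisor over $Y$ is uniruled.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(W,B)$ be a witness. Run a $K_W$-MMP $W\dashrightarrow X'$ over $X$, and then a
$K_{X'}$-MMP $X'\dashrightarrow Y$ over $k$. By (F2), it ends with a Mori fiber space
$\varphi\colon Y\to S$.

Choose a higher witness $(W',B')$ for $X$ with morphisms $\rho\colon W'\to X'$ and
$W'\to Y$. The divisor $D=\rho^*K_{X'}-(K_{W'}+B')$ is nef over $X$, and its push-forward
to $X$ is $-\pi_*B\leq 0$. By the negativity lemma, $\rho_*B'=-\rho_*D\geq 0$. Since
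$X'\dashrightarrow Y$ extracts no divisor, $(W',B')$ is a witness for $Y$.

A rational map to a curve $C$ of positive genus is a morphism on the smooth variety $W$.
Each contracted ray is spanned by a rational curve, which maps to a point of $C$. By
induction, each step of the MMP takes place over $C$. This proves (a).

Consider $\varphi$, or one of the divisorial contractions. A general point of the contracted
locus lies on a contracted curve that avoids the finitely many singular points of the
3-fold. Apply (F3), with $N$ the pull-back of an ample divisor from the target. The point
then lies on a contracted rational curve. This proves (b), and it proves (c) for divisors
that appear on $W$. For the other divisors, (c) is (F4).
\end{proof}

\section{Rational points on surfaces of Kodaira dimension zero}

The bound on $q$ comes from the following count; compare \cite[\S 3]{BF25}.

\begin{proposition}\label{prop:surface}
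Let $Z$ be a geometrically integral smooth projective variety over $\Fq$ with
$\dim Z\leq 2$ and $\kappa(Z)=0$. If $q>19$, then $Z(\Fq)\neq\emptyset$.
\end{proposition}

\begin{proof}
A variety that becomes Abelian over $\Fqbar$ has a rational point \cite{Lan55}. So we may
assume that $Z$ is a surface. As $\kappa(Z)\geq 0$, the $(-1)$-curves of $Z_{\Fqbar}$ are
disjoint, and their Galois orbits can be contracted over $\Fq$. Blowing up a closed point of
a smooth surface preserves the existence of rational points. Hence we may assume that
$Z_{\Fqbar}$ is minimal and not Abelian.

By \cite{BM77}, the Betti numbers $(b_1,b_2)$ are then $(0,22)$, $(0,10)$ or $(2,2)$.
By \cite{Del74},
\[
\#Z(\Fq)\geq 1+q^2-b_2\,q-b_1\sqrt q\,(1+q).
\]
A prime power $q>19$ is at least $23$, so the right side is positive in all three cases.
\end{proof}

\section{Rationally chain connected fibrations}

We recall two results.
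\begin{enumerate}
\item[(F5)] \cite[IV.5.2]{Kol96}. A smooth projective variety $W$ over an algebraically closed
field has a \emph{maximal rationally chain connected fibration}, unique up to birational
equivalence. It is a proper morphism $h\colon W^0\to Z^0$ from a dense open subset of $W$,
with $h_*\cO_{W^0}=\cO_{Z^0}$ and with rationally chain connected geometric fibers. If $W$
is uniruled, then $\dim Z^0<\dim W$.
\item[(F6)] \cite[Corollary 1.2]{FR05}. Let $h\colon W\to Z$ be a proper dominant morphism of
smooth varieties over $\Fq$. Suppose that the generic fiber has $CH_0\otimes\Q=\Q$ after
base change to an algebraic closure of $\Fq(W)$. Then
$\#h^{-1}(z)(\Fq)\equiv 1\pmod q$ for every $z\in Z(\Fq)$.
\end{enumerate}
The hypothesis of (F6) holds if the geometric generic fiber is rationally chain connected.
That fiber need not be smooth.

\begin{proposition}\label{prop:tower}
Let $W$ be a geometrically integral smooth projective variety over $\Fq$ of dimension at most
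$3$. There is a dominant map $W\dashrightarrow Z$ to a geometrically integral non-uniruled
smooth projective variety, with $\Fq(Z)$ algebraically closed in $\Fq(W)$, such that
$Z(\Fq)\neq\emptyset$ implies $W(\Fq)\neq\emptyset$.
\end{proposition}

\begin{proof}
We use induction on $\dim W$. If $W$ is not uniruled, take $Z=W$. Otherwise, apply (F5) to
$W_{\Fqbar}$. By uniqueness, the function field of the base is a Galois-stable subfield of
$\Fqbar(W)$. So, after shrinking the base, the fibration descends to a proper morphism
$W^0\to Z^0$ over $\Fq$, where $Z^0$ is open in a smooth projective variety $Z_1$.

Resolve the closure of its graph in $W\times Z_1$ without changing $W^0$. This gives a
smooth projective $W'$, with a morphism $W'\to W$, and a morphism $W'\to Z_1$ whose generic
fiber is that of $W^0\to Z^0$. By (F6), a rational point of $Z_1$ gives one of $W'$, and
hence one of $W$. We conclude by applying the inductive hypothesis to $Z_1$.
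\end{proof}

\section{Images and rational points of 3-folds of generalized log Calabi--Yau type}

In \S\ref{sec:curves} and \S\ref{sec:conic}, the field $k$ is algebraically closed.

\subsection{Morphisms onto curves}\label{sec:curves}

We need two facts about vector bundles on a smooth projective curve.
\begin{enumerate}
\item[(F7)] For every vector bundle $E$, there is $a\geq 0$ such that the Harder--Narasimhan
factors of $F^{a*}E$ are strongly semistable \cite[Theorem 2.7]{Lan04}. Tensor products of
strongly semistable bundles are strongly semistable \cite[Theorem 3.23]{RR84}.
\end{enumerate}

\begin{lemma}\label{lem:slope}
Let $E\neq 0$ and $G$ be vector bundles on a smooth projective curve $C$ of genus $g$, and
let $c$ be an integer. Suppose that, for every $e\gg 0$, the images of the maps
\begin{equation}\label{eq:self}
F^e_*\bigl(G\otimes E^{\otimes(p^e-c)}\bigr)\longrightarrow E
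\end{equation}
together span $E$ at the generic point. Then $g\leq 1$.
\end{lemma}

\begin{proof}
Suppose that $g\geq 2$. Take $a$ as in (F7). Let $F^{a*}E\to Q$ be the Harder--Narasimhan
quotient of least slope, and write $\mu(Q)=p^a\lambda$. By (F7), $F^{a*}E^{\otimes n}$ is
filtered by semistable bundles of slope at least $np^a\lambda$. Hence
$\mu_{\min}(E^{\otimes n})\geq n\lambda$. Put $G_e=G\otimes E^{\otimes(p^e-c)}$. Filtering
$G$ by line bundles, we find a constant $\delta$, independent of $e$, with
\begin{equation}\label{eq:lower}
\mu_{\min}(G_e)\geq p^e\lambda-\delta .
\end{equation}

By adjunction, there is a non-zero map $E\to F^a_*Q$. For $e\gg 0$, its composite with one of
the maps \eqref{eq:self} is non-zero. Duality for the finite flat morphism $F^e$ turns this
composite into a non-zero map
\[
G_e\longrightarrow F^{e*}F^a_*Q\otimes\omega_C^{1-p^e}.
\]
The fiber product of $F^a\colon C\to C$ with itself is the subscheme of $C\times C$ defined
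by the $p^a$-th power of the ideal of the diagonal. So $F^{a*}F^a_*Q$ has a filtration with
factors $Q\otimes\omega_C^i$ for $0\leq i\leq p^a-1$. For one such $i$, we obtain a non-zero
map
\[
G_e\longrightarrow F^{(e-a)*}(Q\otimes\omega_C^i)\otimes\omega_C^{1-p^e}.
\]
The target is semistable, of slope
\[
p^e\lambda+(2g-2)(ip^{e-a}+1-p^e)\leq p^e\lambda-(2g-2)(p^{e-a}-1).
\]
This contradicts \eqref{eq:lower} for $e\gg 0$.
\end{proof}

The maps \eqref{eq:self} will come from the trace of Frobenius, which we now recall. Let $U$
be a smooth variety, or the generic fiber of a morphism from one. The rational top form
defining $K_U$ turns the iterated Cartier operator into an additive map $\Tr^e$ of the
function field to itself, with $\Tr^e(s^{p^e}x)=s\Tr^e(x)$. This map does not depend on the
birational model. By duality, $\sigma\mapsto\tau_\sigma:=\Tr^e(\sigma\,\cdot\,)$ is an
isomorphism
\begin{equation}\label{eq:duality}
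F^e_*\cO_U((1-p^e)K_U)\simeq\mathcal{H}om(F^e_*\cO_U,\cO_U).
\end{equation}
Let $A$ be a divisor and let $\sigma\neq 0$ be a rational function such that
\[
\Theta_\sigma:=\dv(\sigma)+(1-p^e)K_U+A\geq 0.
\]
Then, for every divisor $D$, we get an $\cO_U$-linear map
\begin{equation}\label{eq:trace}
\tau_\sigma\colon F^e_*\cO_U(p^eD-A)\longrightarrow\cO_U(D).
\end{equation}
It is surjective at a point $y$ if the local equation $u$ of $\Theta_\sigma$ is not in the
ideal $\mathfrak m_y^{[p^e]}$ generated by $p^e$-th powers of elements of $\mathfrak m_y$.
Indeed, $u$ is then part of a basis of the free module $F^e_*\cO_{U,y}$, so some linear form
sends it to $1$, and \eqref{eq:duality} applies. This is a form of Fedder's criterion
\cite{Fed83}.

\begin{proposition}\label{prop:curve}
Let $Y$ be a 3-fold of generalized log Calabi--Yau type with isolated singularities. If
$f\colon Y\to C$ is a surjective morphism to a smooth projective curve, then $C$ has genus at
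most $1$.
\end{proposition}

\begin{proof}
Let $(W,B)$ be a witness, with $\pi\colon W\to Y$ and $M=-(K_W+B)$. Let $\eta$ be the
generic point of $C$.

\smallskip
\noindent\textbf{Step 1:} We choose a model $V$ of the generic fiber.

The map $W_\eta\to Y_\eta$ is a birational morphism of regular projective surfaces over
$k(\eta)$. Such a morphism is a finite sequence of blow-ups of closed points, and it factors
through the blow-up of any point over which it is not an isomorphism
\cite[Theorem 9.2.7]{Liu02}. Starting from $Y_\eta$, keep blowing up such points as long as
there is one whose exceptional curve has coefficient at least $0$ in $B$. We reach a regular
surface $V$ with $W_\eta\to V\to Y_\eta$.

For a divisor $D$ on $W$, write $D_V$ for the push-forward of $D|_{W_\eta}$. By construction
$B_V\geq 0$, and each closed point $y\in V$ is of one of two types:
\begin{enumerate}
\item[(i)] $W_\eta\to V$ is an isomorphism over a neighborhood of $y$; or
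\item[(ii)] the exceptional curve $P_y$ of the blow-up of $y$ appears on $W$, with
coefficient $b_y<0$ in $B$.
\end{enumerate}
Only finitely many points are of type (ii).

Let $U\subset W$ be the complement of those $\pi$-exceptional divisors that do not appear as
curves on $V$. The prime divisors of $U$ are exactly those appearing on $Y$ or on $V$. In
particular, $B|_U\geq 0$. For a divisor $D$ on $W$, set
\[
\cE(D):=(f\circ\pi|_U)_*\cO_U(D).
\]
This is a quasi-coherent subsheaf of the torsion-free coherent sheaf $f_*\cO_Y(\pi_*D)$.
So it is a vector bundle on $C$. Its stalk at $\eta$ is $H^0(V,D_V)$.

\smallskip
\noindent\textbf{Step 2:} We construct trace maps on $U$ that are jointly surjective on $V$.

As $M$ is nef, each divisor $\lceil nM\rceil$ with $n\geq 0$ is the sum of a nef divisor and
one of finitely many fixed divisors. By Fujita vanishing \cite{Fuj83} and
Castelnuovo--Mumford regularity, there is a divisor $A$ on $W$ such that
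$|\lceil nM\rceil+A|$ is base point free for all $n\geq 0$. Put
\[
\Sigma_e:=H^0(W,\lceil(p^e-1)M\rceil+A)\setminus\{0\}.
\]
If $\sigma\in\Sigma_e$ corresponds to the member $\Lambda$ of this linear system, then
\[
\Theta_\sigma=\dv(\sigma)+(1-p^e)K_W+A=\lfloor(p^e-1)B\rfloor+\Lambda .
\]
This divisor is effective on $U$ and on $V$, so the maps \eqref{eq:trace} are defined on
both. We claim that, for $e\gg 0$, each closed point $y\in V$ admits some
$\sigma\in\Sigma_e$ with $\tau_\sigma$ surjective at $y$.

If $y$ is of type (i), choose $\Lambda$ not containing $y$. Up to a unit, the equation of
$\Theta_\sigma$ is then a monomial in regular parameters with exponents at most $p^e-1$. So
it is not in $\mathfrak m_y^{[p^e]}$.

If $y$ is of type (ii), choose $\Lambda$ not containing $P_y$. On the blow-up
$\beta\colon V'\to V$ of $y$, we have $K_{V'}=\beta^*K_V+P_y$ and
$A_{V'}=\beta^*A_V-\alpha_yP_y$, for an integer $\alpha_y$ independent of $e$. Hence
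\[
(\Theta_\sigma)_{V'}=\beta^*(\Theta_\sigma)_V-(p^e-1+\alpha_y)P_y .
\]
Comparing coefficients of $P_y$ and using $b_y<0$, we get
\[
\mult_y(\Theta_\sigma)_V\leq(1+b_y)(p^e-1)+\alpha_y<p^e\qquad\text{for }e\gg 0 .
\]
So the equation is not in $\mathfrak m_y^{p^e}$, which contains $\mathfrak m_y^{[p^e]}$. The
claim follows.

\smallskip
\noindent\textbf{Step 3:} We obtain surjectivity on the sections of one fixed divisor on $V$.

Let $H$ be a very ample divisor on $V$, and define
\[
I_e(n):=\sum_{\sigma\in\Sigma_e}\tau_\sigma\bigl(H^0(V,p^enH-A_V)\bigr)\subset H^0(V,nH).
\]
As $s\,\tau_\sigma(x)=\tau_\sigma(s^{p^e}x)$, the sum $\bigoplus_{n\geq 0} I_e(n)$ is an
ideal of the section ring of $H$.

For $e\gg 0$, Serre vanishing gives $H^i(V,(3-i)p^eH-A_V)=0$ for $i=1,2$. Thus the coherent
sheaf $F^e_*\cO_V(3p^eH-A_V)$ is $0$-regular, and so it is globally generated. By Step 2,
$I_e(3)$ is base point free. As $k(\eta)$ is infinite, $I_e(3)$ contains three sections with
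no common zero. Their Koszul complex
\[
0\to\cO_V((n-9)H)\to\cO_V((n-6)H)^{\oplus 3}\to\cO_V((n-3)H)^{\oplus 3}\to\cO_V(nH)\to 0
\]
is exact. Fix $n\geq 9$, independently of $e$, with $H^1(V,(n-6)H)=H^2(V,(n-9)H)=0$. Then the
map to $\cO_V(nH)$ is surjective on global sections. Therefore
\begin{equation}\label{eq:onto}
I_e(n)=H^0(V,nH)\qquad\text{for all }e\gg 0 .
\end{equation}

\smallskip
\noindent\textbf{Step 4:} We apply Lemma \ref{lem:slope}.

Choose a divisor $L$ on $W$ with $L_V=nH$. As $L_V$ is very ample, there is $c$ such that the
multiplication map
\[
H^0(V,cL_V-A_V)\otimes H^0(V,L_V)^{\otimes(m-c)}\longrightarrow H^0(V,mL_V-A_V)
\]
is surjective for all $m\geq c$. Put $E=\cE(L)$ and $G=\cE(cL-A)$. For each
$\sigma\in\Sigma_e$, multiplication and the map \eqref{eq:trace} on $U$ give maps of vector
bundles on $C$
\[
F^e_*\bigl(G\otimes E^{\otimes(p^e-c)}\bigr)\longrightarrow F^e_*\cE(p^eL-A)
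\xrightarrow{\ \tau_\sigma\ }E .
\]
By \eqref{eq:onto} and the choice of $c$, their images span $E_\eta$ for $e\gg 0$. We
conclude by Lemma \ref{lem:slope}.
\end{proof}

\subsection{Conic bundles over non-uniruled surfaces}\label{sec:conic}

\begin{proposition}\label{prop:conic}
Assume $p>2$. Let $Y$ be a $\Q$-factorial terminal 3-fold of generalized log Calabi--Yau
type. If $\varphi\colon Y\to S$ is a Mori fiber space onto a non-uniruled surface, then
$\kappa(S)=0$.
\end{proposition}

\begin{proof}
Take a witness $(W,B)$ with $\pi\colon W\to Y$. Put $B_Y=\pi_*B$ and $M_Y=\pi_*M$, so that
\[
K_Y+B_Y+M_Y=0
\]
and $B_Y$ has coefficients in $[0,1]$. By the negativity lemma, the exceptional divisor
$\pi^*M_Y-M$ is effective. Hence $M_Y$ has non-negative degree on every curve not contained
in $\pi(\Exc\pi)$, a closed set of dimension at most $1$. The generic fiber of $\varphi$ is a
regular conic \cite[Lemma 10.6]{Kol13}, and it is smooth because $p>2$.

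We know that $\kappa(S)\geq 0$. Suppose that $\kappa(S)>0$. Let $\Gamma\subset S$ be a
general very ample curve. It is smooth and irreducible, it avoids any finite set given in
advance, and it is not contained in any proper closed subset given in advance. Some multiple
of $K_S$ is linearly equivalent to a non-zero effective divisor, so
\begin{equation}\label{eq:positive}
K_S\cdot\Gamma>0 .
\end{equation}

\smallskip
\noindent\textbf{Step 1:} We show that $-K_Y$ is not nef on $N:=\varphi^{-1}(\Gamma)$.

By generality, $\Gamma$ and $N$ lie in the smooth loci of $S$ and $Y$. Moreover, all fibers
of $N\to\Gamma$ are curves, and the generic one is a smooth conic. Thus $N$ is an integral
Gorenstein surface. Let $\nu\colon\widetilde N\to N$ be the minimal resolution of its
normalization. Then $\nu^*K_N\sim K_{\widetilde N}+D$, where $D$ is effective and is
supported in fibers over $\Gamma$. Write $\Phi$ for the class of a fiber. Adjunction for
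$N\subset Y$ and $\Gamma\subset S$ gives
\[
-\nu^*K_Y\equiv-K_{\widetilde N/\Gamma}-D-(K_S\cdot\Gamma)\,\Phi .
\]
Contract $\widetilde N$ to a $\mathbb P^1$-bundle $P\to\Gamma$. By \eqref{eq:positive}, the
push-forward of this class is $-K_{P/\Gamma}-t\Phi$ with $t>0$. As $K_{P/\Gamma}^2=0$, its
square is $-4t<0$. Birational morphisms of smooth surfaces push nef classes forward to nef
classes, so $-\nu^*K_Y$ is not nef.

\smallskip
\noindent\textbf{Step 2:} We reach a contradiction by adjunction on a component of $B_Y$.

By Step 1, there is a curve $R\subset N$ with $K_Y\cdot R>0$. As $-K_Y$ is $\varphi$-ample,
$R$ maps onto $\Gamma$. In particular, $R$ is not contained in any closed subset of $Y$,
given in advance, that fails to dominate $S$. So $M_Y\cdot R\geq 0$, and $B_Y\cdot R<0$.

Choose a component $T$ of $B_Y$ with $T\cdot R<0$, and let $b\in(0,1]$ be its coefficient.
Then $T$ contains $R$. It follows that $T$ dominates $S$, and that no other component of
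$B_Y$ contains $R$. Hence
\[
(K_Y+T)\cdot R=(1-b)\,T\cdot R-(B_Y-bT+M_Y)\cdot R\leq(1-b)\,T\cdot R .
\]
Let $T'$ be the normalization of $T$. It is generically finite over $S$, so it is not
uniruled, and it has an effective pluricanonical divisor. Since $B_Y$ has finitely many
components, we may fix this divisor before choosing $\Gamma$. The strict transform
$R'\subset T'$ of $R$ then lies in the smooth locus of $T'$. It is contained neither in the
pluricanonical divisor nor in the conductor. By adjunction,
\begin{equation}\label{eq:chain}
0\leq K_{T'}\cdot R'\leq(K_Y+T)\cdot R\leq(1-b)\,T\cdot R\leq 0 .
\end{equation}
Therefore $b=1$. Intersecting with a general fiber $\ell$ of $\varphi$, we find
\[
\deg(T'/S)=T\cdot\ell\leq(B_Y+M_Y)\cdot\ell=2<p .
\]
So $T'\to S$ is separable. Over the smooth locus of $S$, the divisor $K_{T'}$ is then the
pull-back of $K_S$ plus an effective ramification divisor, which does not contain $R'$. By
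\eqref{eq:positive} we get $K_{T'}\cdot R'>0$, contradicting \eqref{eq:chain}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}\label{thm:image}
Let $k$ be algebraically closed with $p>5$, and let $X$ be a 3-fold of generalized log
Calabi--Yau type with $\kappa(X)=-\infty$. Let $X\dashrightarrow Z$ be a dominant map to a
non-uniruled smooth projective variety, with $k(Z)$ algebraically closed in $k(X)$. Then
$\dim Z\leq 2$ and $\kappa(Z)=0$.
\end{theorem}

\begin{proof}
The hypotheses and the conclusion are invariant under extension of the algebraically closed
ground field, so we may assume that $k$ is uncountable. Take $\varphi\colon Y\to S$ as in
Proposition \ref{prop:model}. By part (b), $Y$ is uniruled, so $\dim Z\leq 2$. If $Z$ is a
point, we are done. If $Z$ is a curve, it has positive genus. Then $Y\to Z$ is a morphism by
part (a), and the genus is $1$ by Proposition \ref{prop:curve}.

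Let $Z$ be a surface. By Proposition \ref{prop:conic}, it is enough to show that $k(Z)=k(S)$.
Let $Y'$ be the normalized graph of $Y\dashrightarrow Z$, with projections
$\psi\colon Y'\to Y$ and $h\colon Y'\to Z$. By part (c), the two-dimensional components of
$\Exc\psi$ are uniruled. So $\Exc\psi$ does not dominate $Z$.

By part (b), a very general point of $Y$ lies on a rational curve $\ell$ contracted by
$\varphi$. As $Z$ is not uniruled, $h$ maps the strict transform of $\ell$ to a point $z$, and
$z\notin h(\Exc\psi)$. Choose a very ample effective divisor $D$ on $Z$ that avoids $z$. Then
$\psi_*h^*D$ is disjoint from $\ell$. As $\rho(Y/S)=1$, it is numerically trivial over $S$.

It follows that, for every $D'\in|D|$, the effective divisor $\psi_*h^*D'$ misses the generic
fiber of $\varphi$. So the ratios of sections of $\cO_Z(D)$ are regular on that fiber, that
is, they lie in $k(S)$. These ratios generate $k(Z)$, and thus $k(Z)\subset k(S)$. As
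$\dim S\leq 2$, this extension is algebraic, and so it is trivial.
\end{proof}

\begin{theorem}\label{thm:general}
Let $q>19$ be a power of a prime $p>5$. Every geometrically integral 3-fold $X$ of
generalized log Calabi--Yau type over $\Fq$ with $\kappa(X)=-\infty$ has a rational point.
\end{theorem}

\begin{proof}
Let $(W,B)$ be a witness, and take $W\dashrightarrow Z$ as in Proposition \ref{prop:tower}.
As $\Fq$ is perfect, the hypotheses of Theorem \ref{thm:image} hold after base change to
$\Fqbar$. So $\dim Z\leq 2$ and $\kappa(Z)=0$. By Proposition \ref{prop:surface}, $Z$ has a
rational point. Hence $W$ has one, and its image is a rational point of $X$.
\end{proof}

By Example \ref{ex:lc}, Theorem \ref{thm:general} implies Theorems \ref{thm:smooth} and
\ref{thm:main}, and Theorem \ref{thm:image} implies Theorem \ref{thm:intro-image}.

\begin{remark}
The bound $q>19$ is needed only when $Z$ is a surface. Apart from the condition $p>2$ in
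Proposition \ref{prop:conic}, the characteristic is restricted only through (F1) and (F2).
\end{remark}

\end{document}
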